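\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsmath,mathtools,geometry,hyperref}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Higher spin representations of maximal compact subalgebras as constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lautenbacher and K\"ohl that the maximal
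compact subalgebra $\mf{k}(A)$ of a simply-laced split-real Kac-Moody algebra admits
the higher spin representation $\cS_{7/2}$. The operators involved are constant terms
of twisted vertex operators on a polynomial ring, and their relations follow from the
expansion of $(1+x)/(1-x)$. The same argument yields $\cS_{3/2}$, $\cS_{5/2}$ and a
finite-dimensional representation in every higher degree. We also give short proofs of
the results on irreducibility, semi-simplicity, the lift to $Spin(A)$ and the
parametrization by real roots.
\end{abstract}

\maketitle

\section{Introduction}

The fixed points of the Chevalley involution of a split-real Kac-Moody algebra
$\mf{g}(A)$ form its \emph{maximal compact subalgebra} $\mf{k}(A)$. For indefinite $A$
this algebra is infinite-dimensional and highest weight theory does not apply to it.
It nevertheless has finite-dimensional representations. The first two, $\cS_{1/2}$ and
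$\cS_{3/2}$, were found for $A=E_{10}$ in supergravity \cite{dBHP,DKN}, and
$\cS_{1/2}$ was carried over to general type in \cite{HKL}.

Kleinschmidt and Nicolai \cite{KN} reduced the construction of further representations
to a system of commutator and anti-commutator equations indexed by real roots. They
solved it in coordinates on $\Sym^2\mf{h}^*$ and $\Sym^3\mf{h}^*$ and so obtained
$\cS_{5/2}$ and $\cS_{7/2}$ for $E_{10}$; other diagrams are treated in \cite{KNV}.
Levy observed that $s_\alpha-\frac12$ solves the system on any Weyl group module in
which no standard subgroup $\mf{S}_3$ has a sign component (cp.\ \cite{LK17}). This
accounts for $\cS_{3/2}$ and $\cS_{5/2}$, but not for $\cS_{7/2}$. The theorem of
Lautenbacher and K\"ohl \cite[sec.~3]{LK} constructs $\cS_{7/2}$ for every simply-laced
$A$. Its proof locates the sign component of $\Sym^3\mf{h}^*$, makes an ansatz for a
correction of rank one, and verifies that the resulting conditions on support, image
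and scale can be met simultaneously.

In section~\ref{sec:higher} we prove this theorem (thm.~\ref{thm:main}) without an
ansatz and without the representation theory of $\mf{S}_3$. One formula solves the
system in all degrees of a polynomial ring (prop.~\ref{prop:fock}). Evaluating it on
five monomials gives Levy's operators in degrees up to $2$ and the rank-one correction
in degree $3$. The irrational constants of \cite{LK} come from a final change of basis.

The formula is not new. It is the zero mode of the twisted vertex operator of Lepowsky
and Wilson \cite{LW}, in the form given for lattices by Frenkel, Lepowsky and Meurman
\cite{FLM} (cp.\ \cite[sec.~2]{Tanabe} for indefinite lattices), and
prop.~\ref{prop:fock} is the simplest case of their commutator calculation. Our
contribution is to recognize the higher spin representations as the first levels of
the twisted module, which we have not seen done elsewhere. No vertex algebra theory is
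used below.

Sections~\ref{sec:irr} and~\ref{sec:lift} are not needed for thm.~\ref{thm:main}. They
reprove the other results announced in the abstract of \cite{LK}: irreducibility and
semi-simplicity (prop.~\ref{prop:irr}), the lift to the spin cover
(prop.~\ref{prop:lift}) and the parametrization by real roots (prop.~\ref{prop:real}).
We do not revisit the statements of \cite{LK} on kernels and on imaginary root spaces.

\section{Preliminaries}

\subsection{The algebra $\mf{k}(A)$}
All vector spaces are real. Let $A=(a_{ij})$ be a simply-laced generalized Cartan
matrix of size $n$, possibly singular or decomposable, and write $i\sim j$ if
$a_{ij}=-1$. Put $V=\mf{h}^*$ and $m=\dim V$. The Weyl group $W$ preserves a
non-degenerate symmetric form on $V$ with $(\alpha_i|\alpha_j)=a_{ij}$
(cp.\ \cite[chps.~2, 3]{Kac}). A real root $\alpha\in\Delta^{re}$ has
$(\alpha|\alpha)=2$, and its reflection is
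$s_\alpha\lambda=\lambda-(\alpha|\lambda)\alpha$. We write $s_i=s_{\alpha_i}$ and use
the same symbols for induced actions.

\begin{theorem}[Berman \cite{Berman}, cp.\ \cite{HKL}]\label{thm:berman}
The Lie algebra $\mf{k}(A)$ is presented by the generators $X_i=e_i-f_i$ and the
relations $[X_i,[X_i,X_j]]=-X_j$ for $i\sim j$ and $[X_i,X_j]=0$ for $a_{ij}=0$.
\end{theorem}

\subsection{Symmetric powers}
Give $U_d\coloneqq\Sym^dV$ the form with $(\lambda^d|\mu^d)=(\lambda|\mu)^d$. For dual
bases $(b_k)$, $(b^k)$ of $V$, the element $\Psi=\sum_kb_kb^k\in U_2$ is $W$-invariant
and has $(\Psi|\Psi)=m$. The \emph{symmetric insertion} of \cite{LK} is the
$W$-equivariant map $\psi\colon V\to U_3$, $\psi(\lambda)=\frac12\lambda\Psi$. Its
adjoint is
$\psi^*(\lambda\mu\nu)=\frac16\big((\mu|\nu)\lambda+(\lambda|\nu)\mu+(\lambda|\mu)\nu\big)$,
so that
\begin{equation}\label{eq:psi}
\psi^*(\alpha^3)=\alpha\quad(\alpha\in\Delta^{re}),\qquad
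\psi^*\psi=c\cdot Id,\quad\text{where } c\coloneqq\tfrac{m+2}{12}.
\end{equation}

\section{Higher spin representations}\label{sec:higher}

\subsection{Generalized spin representations}
Fix a \emph{generalized spin representation} $(\rho,S)$ of $\mf{k}(A)$, that is, a
nonzero finite-dimensional representation with $\rho(X_i)^2=-\frac14$. These exist by
\cite{HKL}. In terms of $\Gamma_i\coloneqq2\rho(X_i)$, the Berman relations say that
\[
\Gamma_i^2=-1,\qquad \Gamma_i\Gamma_j=(-1)^{a_{ij}}\Gamma_j\Gamma_i .
\]
We write $\{x,y\}=xy+yx$.

\begin{lemma}[Cp.\ \cite{KN}]\label{lem:criterion}
Suppose that $\tau\colon\Delta^{re}\to\End(U)$ satisfies $\tau(-\alpha)=\tau(\alpha)$ and
\begin{equation}\label{eq:master}
[\tau(\alpha),\tau(\beta)]=0\ \text{ if }(\alpha|\beta)=0,\qquad
\{\tau(\alpha),\tau(\beta)\}=\tau(\alpha\pm\beta)\ \text{ if }(\alpha|\beta)=\mp1 .
\end{equation}
Then $\sigma(X_i)=\tau(\alpha_i)\otimes\Gamma_i$ extends to a representation of
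$\mf{k}(A)$ on $U\otimes S$.
\end{lemma}

\begin{proof}
If $a_{ij}=0$, both tensor factors commute. If $i\sim j$, then
$[\sigma(X_i),\sigma(X_j)]=\tau(\alpha_i+\alpha_j)\otimes\Gamma_i\Gamma_j$. Since
$\Gamma_i$ anti-commutes with $\Gamma_i\Gamma_j$ and $(\alpha_i+\alpha_j|\alpha_i)=1$,
a second bracket with $\sigma(X_i)$ gives
$\tau(\alpha_j)\otimes\Gamma_i^2\Gamma_j=-\sigma(X_j)$. Now apply thm.~\ref{thm:berman}.
\end{proof}

\subsection{A solution in every degree}
For each odd $k\geq1$ take a copy $V[k]=\{\lambda[k]:\lambda\in V\}$ of $V$, placed in
degree $k$, and form the polynomial ring
\[
F=\Sym\big(V[1]\oplus V[3]\oplus V[5]\oplus\cdots\big)=\bigoplus_{d\geq0}F_d .
\]
Each $F_d$ is a finite-dimensional $W$-module. We have $F_d=U_d$ for $d\leq2$, and
$F_3=U_3\oplus V$.

\begin{defn}[Cp.\ \cite{LW,FLM}]
For $\alpha\in V$ let
\[
M_\alpha(z)=\exp\Big(\sum_{k\text{ odd}}\tfrac2k\,\alpha[k]\,z^k\Big)\in F[[z]],
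\]
and let $T_\alpha(z)\colon F\to F[z^{-1}]$ be the substitution
$\lambda[k]\mapsto\lambda[k]-(\alpha|\lambda)z^{-k}$. With $\CT$ denoting the constant
term in the formal variables, put
\[
Y(\alpha)u=\tfrac12\CT\big(M_\alpha(z)\cdot T_\alpha(z)u\big),\qquad u\in F.
\]
\end{defn}

If $z$ is given degree $-1$, then $M_\alpha$ and $T_\alpha$ are homogeneous of degree
$0$. Hence $Y(\alpha)$ preserves every $F_d$.

\begin{proposition}\label{prop:fock}
The operators $Y(\alpha)$ satisfy $Y(-\alpha)=Y(\alpha)$ and \eqref{eq:master}.
\end{proposition}

\begin{proof}
Replacing $\alpha$ by $-\alpha$ amounts to replacing $z$ by $-z$, which does not change
the constant term. It therefore remains to treat $(\alpha|\beta)\in\{0,-1\}$. Put
\[
\kappa(x)=\exp\Big(\sum_{k\text{ odd}}\tfrac2kx^k\Big)=\frac{1+x}{1-x}=1+2x+2x^2+\cdots .
\]
The substitution $T_\alpha(z)$ sends $M_\beta(w)$ to
$\kappa(w/z)^{-(\alpha|\beta)}M_\beta(w)$, and any two of the substitutions commute.
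For $u\in F$ and $N(z,w)=M_\alpha(z)M_\beta(w)\cdot T_\alpha(z)T_\beta(w)u$ this gives
\[
4Y(\alpha)Y(\beta)u=\CT\big(\kappa(w/z)^{-(\alpha|\beta)}N\big),\qquad
4Y(\beta)Y(\alpha)u=\CT\big(\kappa(z/w)^{-(\alpha|\beta)}N\big).
\]
These are finite sums, because the exponents of $z$ and $w$ in $N$ are bounded below.
If $(\alpha|\beta)=0$, they agree. If $(\alpha|\beta)=-1$, add them and use
$\kappa(w/z)+\kappa(z/w)=2\sum_{j\in\Z}(w/z)^j$ to get
\[
4\{Y(\alpha),Y(\beta)\}u=2\CT N(z,z)
=2\CT\big(M_{\alpha+\beta}(z)\cdot T_{\alpha+\beta}(z)u\big)=4Y(\alpha+\beta)u.\qedhere
\]
\end{proof}

\subsection{The representations $\cS_{3/2}$, $\cS_{5/2}$ and $\cS_{7/2}$}

\begin{lemma}\label{lem:low}
Let $\alpha\in\Delta^{re}$. Then $D\coloneqq Y(\alpha)-s_\alpha+\frac12$ vanishes on
$F_0$, $F_1$ and $F_2$. On $F_3=U_3\oplus V$ it is given by
\[
D(x,\lambda)=\tfrac13\big((\alpha^3|x)-2(\alpha|\lambda)\big)\cdot(\alpha^3,-\alpha).
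\]
\end{lemma}

\begin{proof}
Put $a=\alpha[1]$ and $b=\alpha[3]$. Then $T_\alpha(z)$ sends $a\mapsto a-2z^{-1}$ and
$b\mapsto b-2z^{-3}$, and
\[
M_\alpha(z)=1+2az+2a^2z^2+\tfrac23(2a^3+b)z^3+\cdots .
\]
Thus $2Y(\alpha)$ acts by
\[
1\mapsto1,\quad a\mapsto-3a,\quad a^2\mapsto a^2,\quad
a^3\mapsto-3a^3+\tfrac{16}3(a^3-b),\quad b\mapsto-3b-\tfrac83(a^3-b).
\]
So $D$ kills $1,a,a^2$, while $Da^3=\frac83(a^3-b)$ and $Db=-\frac43(a^3-b)$, as
claimed. In a basis adapted to $V=\R\alpha\oplus\alpha^\perp$, every other monomial of
degree at most $3$ is $1$, $a$ or $a^2$ times factors $\mu[k]$ with $\mu\perp\alpha$.
Since $D$ commutes with multiplication by such factors, it kills these monomials, and
so does the stated formula.
\end{proof}

\begin{theorem}[Lautenbacher--K\"ohl {\cite[sec.~3]{LK}}]\label{thm:main}
Let $A$ be any simply-laced generalized Cartan matrix. With $\varepsilon=\pm1$ and an
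independent choice of the second sign, let
\[
p=\frac{\varepsilon}{\sqrt3},\qquad
q=-\varepsilon\,\frac{12\mp2\sqrt{6(m+8)}}{(m+2)\sqrt3}.
\]
For $\alpha\in\Delta^{re}$ put $v(\alpha)=p\,\alpha^3+q\,\psi(\alpha)$ and
$f(\alpha)=v(\alpha)\,(v(\alpha)|\,\cdot\,)\in\End(U_3)$, and define
\[
\tau(\alpha)=s_\alpha-\tfrac12\ \text{ on }U_0,U_1,U_2,\qquad
\tau(\alpha)=s_\alpha-\tfrac12+f(\alpha)\ \text{ on }U_3 .
\]
Then $\tau$ satisfies \eqref{eq:master} and $f(\alpha)^2=4f(\alpha)$. For $d\leq3$ the
assignment $\sigma(X_i)=\tau(\alpha_i)\otimes2\rho(X_i)$ extends to a representation of
$\mf{k}(A)$ on $\cS_{d+1/2}\coloneqq U_d\otimes S$.
\end{theorem}

\begin{proof}
By lem.~\ref{lem:criterion} and prop.~\ref{prop:fock}, the claims on $\tau$ and
$\sigma$ follow once $\tau$ is identified with a restriction of $Y$. For $d\leq2$ this
is lem.~\ref{lem:low}.

For $d=3$ consider the graph $\{(x,-\psi^*x):x\in U_3\}\subset F_3$. It is $W$-stable
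and contains every $(\alpha^3,-\alpha)$ by \eqref{eq:psi}. By lem.~\ref{lem:low} it is
therefore stable under every $Y(\alpha)$, which acts in the coordinate $x$ as
\begin{equation}\label{eq:rational}
s_\alpha-\tfrac12+\alpha^3\,(B\alpha^3|\,\cdot\,),\qquad
B\coloneqq\tfrac13(Id+2\psi\psi^*).
\end{equation}
The operator $B$ is invertible, since $(\psi\psi^*)^2=c\,\psi\psi^*$ with $c>0$. The
stated pairs $(p,q)$ are the solutions of $p^2=\frac13$ and $2pq+cq^2=\frac23$, so
\[
C\coloneqq p\cdot Id+q\,\psi\psi^*
\]
is a square root of $B$. It is self-adjoint, commutes with $W$, and has
$C\alpha^3=v(\alpha)$. Conjugation by $C$ therefore turns \eqref{eq:rational} into
$s_\alpha-\frac12+v(\alpha)(v(\alpha)|\,\cdot\,)=\tau(\alpha)$.

Finally $(v(\alpha)|v(\alpha))=(B\alpha^3|\alpha^3)=\frac13(8+4)=4$, which gives
$f(\alpha)^2=4f(\alpha)$.
\end{proof}

\begin{remark}
Since \eqref{eq:rational} does not involve $p$ and $q$, all choices of signs give
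isomorphic representations. Moreover, $F_d\otimes S$ is a finite-dimensional
$\mf{k}(A)$-module for every $d$. The unsuccessful searches beyond $\cS_{7/2}$ reported
in \cite{KNV,LK} took place on single symmetric powers or Schur modules of $V$, whereas
the next term here is $F_4=\Sym^4V\oplus(V\otimes V)$. We do not decompose these
modules.
\end{remark}

\section{Reducibility and irreducibility}\label{sec:irr}

From now on $\sigma$ is one of the representations of thm.~\ref{thm:main}. The identity
below appears in \cite[sec.~5]{LK}, where it is obtained by summing power series. It
also replaces the polynomial identities of \cite[sec.~4]{LK}.

\begin{lemma}\label{lem:quarter}
Put $R_i=\exp\big(\frac\pi2\sigma(X_i)\big)$ and $r_i=(1+\Gamma_i)/\sqrt2$. Then
\[
R_i=s_i\otimes r_i,\qquad R_i^2=Id\otimes\Gamma_i,\qquad R_i^4=-Id .
\]
\end{lemma}

\begin{proof}
For $d=3$, the operator $\frac14f(\alpha_i)$ is the orthogonal projection onto the line
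through $v(\alpha_i)$, on which $s_i=-1$. So for every $d$, the space $U_d$ is a direct
sum of subspaces on which the pair $(\tau(\alpha_i)-\frac12,\,s_i)$ acts as $(0,1)$,
$(-2,-1)$ or $(2,-1)$. From $\exp(\phi\Gamma_i)=\cos\phi+\Gamma_i\sin\phi$ we get
$\exp\big(\frac\pi2(\tau(\alpha_i)-\frac12)\otimes\Gamma_i\big)=s_i\otimes Id$ and
$\exp(\frac\pi4\Gamma_i)=r_i$. Multiply these and note that $r_i^2=\Gamma_i$.
\end{proof}

Let $\cT\subset\End(U_d)$ be the unital algebra generated by the $\tau(\alpha_i)$. The
list of eigenvalues shows that $s_i$ is a polynomial in $\tau(\alpha_i)$, so $\cT$
contains the image of $\R W$. A submodule of $U_d\otimes S$ is stable under
$R_i^2=Id\otimes\Gamma_i$ and hence under $\cT\otimes Id$. Consequently:
\begin{equation}\label{eq:irr}
\text{if $S$ is irreducible and $\cT$ acts on $U'\subset U_d$ as $\End(U')$, then
$U'\otimes S$ is irreducible.}
\end{equation}

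The next lemma is a case of the Zariski density theorem of Benoist and de la Harpe
\cite{BH}, and the second half of its proof is Steinberg's theorem on exterior powers
(cp.\ \cite{Hu}). We prove what we need directly.

\begin{lemma}\label{lem:dense}
Let $A$ be indecomposable and regular, and let $W$ be infinite. Then every element of
$\mf{so}(V)$ acts on $U_d$ as an element of $\R W$.
\end{lemma}

\begin{proof}
The elements with this property form a $W$-submodule $L$ of
$\mf{so}(V)\cong\bigwedge^2V$. There are infinitely many real roots $\beta$, and each
is determined by the integers $(\beta|\alpha_i)$. Hence $|(\beta|\alpha_i)|\geq2$ for
some $i$ and some $\beta\neq\pm\alpha_i$. On the span of $\alpha_i$ and $\beta$, the
element $g=s_is_\beta\neq1$ has determinant $1$ and trace
$(\beta|\alpha_i)^2-2\geq2$, and it is trivial on the quotient. So $g$ has positive
eigenvalues, and $\log g$ is a nonzero element of $\mf{so}(V)$ with real eigenvalues.
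It acts on $U_d$ as $\log(g|_{U_d})$, which is a polynomial in $g|_{U_d}$. Thus
$L\neq0$.

For $i\neq j$ let $P=\R\alpha_i\oplus\R\alpha_j$. In
$\bigwedge^2V=\bigwedge^2P\oplus(P\otimes P^\perp)\oplus\bigwedge^2P^\perp$, the sign
character of the finite group $\langle s_i,s_j\rangle$ occurs only in the first
summand. So $\R W$ contains an element acting as the orthogonal projection onto
$\R\,\alpha_i\wedge\alpha_j$. It follows that $L$ contains some
$\alpha_i\wedge\alpha_j$, and with it every $\alpha_k\wedge\alpha_l$ not orthogonal to
it. If $k\sim j$ and $k\neq i$, then
$(\alpha_i\wedge\alpha_j|\alpha_i\wedge\alpha_k)=-2-a_{ij}a_{ik}\neq0$. We may thus
move either index along an edge to an unoccupied node. In a connected diagram such
moves reach every pair of nodes, so $L=\bigwedge^2V$.
\end{proof}

\begin{proposition}[Cp.\ {\cite[sec.~4]{LK}}]\label{prop:irr}
Let $A$ be indecomposable and regular with $n\geq2$, and let $S$ be irreducible.
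\begin{enumerate}
\item $\cS_{3/2}$ is irreducible.
\item $\cS_{5/2}$ is the direct sum of $\R\Psi\otimes S\cong S$ and
$\widetilde{\cS}_{5/2}\coloneqq\Psi^\perp\otimes S$. The latter is irreducible if the
$W$-module $\Psi^\perp$ is, and this is the case whenever $W$ is infinite.
\item $\cS_{3/2}$ and $\cS_{5/2}$ are completely reducible, and the image of
$\mf{k}(A)$ in either is semi-simple.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Multiplying the operators $1-s_k=\alpha_k(\alpha_k|\,\cdot\,)$ along a path from
$i$ to $j$ gives $\pm\alpha_i(\alpha_j|\,\cdot\,)$. These span $\End(V)$, so
\eqref{eq:irr} applies.

(2) The decomposition holds because $\Psi$ is invariant and not isotropic. If $W$ is
infinite, then $m\geq3$ and $\Psi^\perp$ is an absolutely irreducible
$\mf{so}(V)$-module \cite[sec.~19.5]{FH}. By lem.~\ref{lem:dense}, $\R W$ acts on it as
$\End(\Psi^\perp)$. If $W$ is finite, some element of $\R W$ has rank one on
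$\Psi^\perp$: take $1-s_1$ if $n=2$, and $(1-s_i)(1-s_j)$ with $a_{ij}=0$ otherwise.
So if $\Psi^\perp$ is irreducible, its commutant is a division algebra preserving a
line and hence equals $\R$. Again $\R W$ acts as $\End(\Psi^\perp)$. In both cases
\eqref{eq:irr} applies.

(3) For infinite $W$, complete reducibility follows from (1) and (2). For finite $W$,
the form on $U_d$ is positive definite and the $\tau(\alpha_i)$ are self-adjoint. The
$\Gamma_i$ generate a finite group and square to $-1$, so they are skew for some inner
product on $S$. Thus $\mf{k}(A)$ acts by skew operators on a Euclidean space, and hence
completely reducibly. A Lie algebra with a faithful, finite-dimensional, completely
reducible module is reductive \cite[I.6.4, prop.~5]{Bourbaki}. As $\mf{k}(A)$ is
perfect by thm.~\ref{thm:berman}, its image is semi-simple.
\end{proof}

\begin{remark}
Lem.~\ref{lem:dense} also avoids a sign slip in the arXiv version of \cite{LK}, in
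Case~2 of the proof that $\Sym^2V$ is completely reducible. There $\beta\perp\alpha_i$
is isotropic and $i\sim j$. With $t=(\alpha_j|\beta)$ one has
$s_j(\alpha_i\beta)-\alpha_i\beta=\alpha_j(\beta-t\alpha_i-t\alpha_j)$. This vector is
again isotropic, so it does not give the intended contradiction.
\end{remark}

\section{Lift to $Spin(A)$ and parametrization by real roots}\label{sec:lift}

\subsection{The lift}
Let $K(A)$ be the maximal compact subgroup of the minimal simply-connected Kac-Moody
group of type $A$. Its spin cover $Spin(A)$ is defined in \cite{GHKW} as the universal
enveloping group of the following amalgam. The rank-one groups are circles
$K_i=\{x_i(\phi):\phi\in\R/4\pi\Z\}$. For $i\sim j$, the rank-two group is the
simply-connected group $Spin(3)$ with Lie algebra
$\langle X_i,X_j\rangle\cong\mf{so}(3)$, in which $x_k(\phi)=\exp(\phi X_k)$ for
$k=i,j$. For $a_{ij}=0$, it is $K_i\times K_j$ modulo $(x_i(2\pi),x_j(2\pi))$.

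\begin{proposition}[Cp.\ {\cite[sec.~5]{LK}}]\label{prop:lift}
The assignment $x_i(\phi)\mapsto\exp(\phi\,\sigma(X_i))$ defines a representation of
$Spin(A)$. The representation $\sigma$ does not lift to $K(A)$.
\end{proposition}

\begin{proof}
By lem.~\ref{lem:quarter}, $\exp(2\pi\sigma(X_i))=-Id$ for all $i$. So the assignment
is defined on each $K_i$, and it extends to the rank-two groups with $a_{ij}=0$. It
extends to those with $i\sim j$ because they are simply-connected. The universal
property now gives a representation of $Spin(A)$. On the other hand,
$\exp(2\pi X_i)=1$ holds in $SL_2(\R)$ and hence in $K(A)$, which rules out a lift to
$K(A)$.
\end{proof}

\subsection{Real roots}
Put $\mf{k}_\alpha=\mf{k}(A)\cap(\mf{g}_\alpha\oplus\mf{g}_{-\alpha})$, which is a line
for $\alpha\in\Delta^{re}$. For $\alpha=\sum_ik_i\alpha_i$ put
$\Gamma(\alpha)=\Gamma_1^{k_1}\cdots\Gamma_n^{k_n}$. Up to sign, this is the
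generalized $\Gamma$-matrix of \cite{KN,LK}. The use of conjugation in the next proof
follows \cite{LK}, where the idea is credited to Kleinschmidt.

\begin{proposition}[Cp.\ {\cite[sec.~5]{LK}}]\label{prop:real}
Let $\alpha\in\Delta^{re}$, and let $x\in\mf{k}_\alpha$ have the same norm as the $X_i$
with respect to the invariant form. Then
$\sigma(x)=\pm\,\tau(\alpha)\otimes\Gamma(\alpha)\neq0$.
\end{proposition}

\begin{proof}
The formula holds for simple roots, so it suffices to pass from $\alpha$ to
$s_i\alpha$. The derivation $\ad X_i$ is locally finite, and a computation in
$SL_2(\R)$ gives
\[
t_i\coloneqq\exp\big(\tfrac\pi2\ad X_i\big)=\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i).
\]
By \cite[lem.~3.8]{Kac}, $t_i$ therefore maps $\mf{k}_\alpha$ isometrically onto
$\mf{k}_{s_i\alpha}$. Lem.~\ref{lem:quarter} yields
\[
\sigma(t_ix)=R_i\,\sigma(x)\,R_i^{-1}
=\pm\,s_i\tau(\alpha)s_i\otimes r_i\Gamma(\alpha)r_i^{-1}.
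\]
The first factor is $\tau(s_i\alpha)$. If $(\alpha|\alpha_i)$ is even, $\Gamma(\alpha)$
commutes with $\Gamma_i$ and the second factor is $\Gamma(\alpha)$. If it is odd, they
anti-commute and the second factor is $r_i^2\Gamma(\alpha)=\Gamma_i\Gamma(\alpha)$. In
both cases this is $\pm\Gamma(s_i\alpha)$. Finally, $\sigma(x)\neq0$ because
$\tau(\alpha)$ and $\Gamma(\alpha)$ are invertible.
\end{proof}

\end{document}
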